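# Biased tracer diffusion in crowded narrow channels: the dense limit beyond independent vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tracer particle pulled by a constant force through a dense lattice gas of hard-core particles in a strip or a capillary. The available expressions for its terminal velocity and its giant diffusion coefficient treat the vacancies as independent walkers, and are regarded as exact to leading order in the vacancy density $\rho_0$. We find that they are only the first terms of an expansion in a second parameter, which is fixed by the force and the width and stays finite as $\rho_0\to0$. We first prove that, for any force and any width of at least two sites, the rescaled trajectory converges in law to a sum of local times of interacting skew Brownian motions. This determines the entire distribution throughout the crossover from super-diffusion to giant diffusion. We then calculate, by a systematic perturbation expansion, all long-time cumulants of this process to next-to-leading order. The corrections to the known velocity and diffusion coefficient are strictly positive. The third cumulant is negative already at leading order, whereas independent vacancies make it positive.

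*Keywords*: lattice gases, tracer diffusion, external bias, giant diffusion, skew Brownian motion

## 1. Introduction

A probe dragged through a crowded pore or microfluidic channel perturbs the medium whose response it is meant to measure. The simplest model of this situation is a biased tracer particle (TP) in a lattice gas of unbiased hard-core particles. Its behaviour in narrow channels has been reviewed by Bénichou, Illien, Oshanin, Sarracino and Voituriez [1].

The most detailed predictions concern dense systems, in which the TP moves only when it meets one of the rare vacancies. Building on the method of Brummelhuis and Hilhorst [2], Refs. [3,4] showed that the variance of the TP position grows as $t^{3/2}$ up to times of order $\rho_0^{-2}$. It then becomes diffusive, with a coefficient independent of $\rho_0$, while the velocity drops to a lower value. In this theory the vacancies are independent walkers, biased by the mean motion of the TP. A decoupling of correlations leads to the same long-time expressions, and was on this basis judged exact at high density [5]. Later exact work has dealt with the linear order in $\rho_0$ at fixed time [6], with immobile obstacles [7] and with single-files [8]. To our knowledge the long-time expressions for channels have not been revised.

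There is, however, a reason to revisit them. At the crossover time the TP has met only a few vacancies, however small $\rho_0$ is. The fluctuations of its position are then comparable to the distance between vacancies. All vacancies experience these same fluctuations, and so they become correlated.

We have three aims. First, we identify the true dense limit and prove convergence to it (Sec. 3). Second, we calculate the resulting corrections to the terminal velocity and to the giant diffusion coefficient (Sec. 4). Lastly, we obtain the higher cumulants, for which the independent-vacancy picture fails already at leading order.

The two parts have a different status. Section 3 is a mathematical proof. Section 4 is a perturbation expansion of the usual kind in statistical physics, with an explicit small parameter but no rigorous bound on the remainder.

## 2. Biased tracer diffusion in dense channels

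### 2.1. The model

The channel is $\mathbb Z\times(\mathbb Z/L\mathbb Z)^{d-1}$, with $d\ge2$, $L\ge2$ and cross-section $A=L^{d-1}$. For $L=2$ the transverse bonds are double.

Time is continuous, and a particle can jump only to a vacant neighbouring site. The environment particles jump at rate $1/2d$ in each longitudinal direction and at rate $r/2d>0$ in each transverse one. The TP jumps forwards and backwards at rates $p_+>p_-\ge0$, and at a common rate in all transverse directions. The standard model [1,5] has $r=1$ and $p_\pm\propto e^{\pm\beta F/2}$.

Initially the TP is at the origin, and every other site is vacant independently with probability $\rho_0$. We denote the longitudinal position of the TP by $X_t$.

The geometry enters through
$$
\alpha=\frac1A\sum_{\mathbf k}\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{\sin^2q}{E(q,\mathbf k)},\qquad E=1-\cos q+r\sum_{\mu=2}^d(1-\cos k_\mu), \tag{1}
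$$
where $k_\mu\in 2\pi\{0,\dots,L-1\}/L$. This is the constant $\alpha'$ of Ref. [1]. The integral equals $1$ for $\mathbf k=0$ and lies in $(0,1)$ otherwise, so $1/A<\alpha<1$. We define
$$
a'=\frac{p_+-p_-}{1+\frac{2d\alpha}{1-\alpha}(p_++p_-)},\qquad c=\frac{d\,a'}{A},\qquad b=\frac{2c}{1-\alpha}. \tag{2}
$$
Since $b<1/(\alpha A)$, one always has $0<2c<b<1$.

Both $b$ and $c$ are small for a weak force or a wide channel. For slow transverse hopping, $r\to0$, the parameter $c$ vanishes while $b$ remains finite.

### 2.2. Independent vacancies

We recall the predictions of Refs. [3–5] for the velocity $V$ and the variance $\sigma_x^2$. For $1\ll t\ll\rho_0^{-2}$,
$$
V=\rho_0a',\qquad \sigma_x^2=\frac{8a'^2\rho_0}{3A}\sqrt{\frac d{2\pi}}\;t^{3/2}. \tag{3}
$$
For $t\gg\rho_0^{-2}$,
$$
V=\rho_0a'',\qquad \sigma_x^2=\frac{2a''}{A}\,t,\qquad a''=\frac{a'}{1+b}. \tag{4}
$$
We shall recover eq. (3) and correct eq. (4).

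## 3. Tracer dynamics in the dense limit

### 3.1. The limit process

Let $z_i$ be the points of a Poisson process of unit intensity on the line, and let $B_i$ be independent standard Brownian motions. Consider the system
$$
Z_i(\tau)=z_i+B_i(\tau)-b\,\ell_i(\tau)-c\sum_{j\ne i}\ell_j(\tau),\qquad Y_\tau=c\sum_i\ell_i(\tau), \tag{5}
$$
where $\ell_i(\tau)=\lim_{\eta\to0}(2\eta)^{-1}\int_0^\tau \mathbf 1\{|Z_i|<\eta\}\,ds$ is the symmetric local time of $Z_i$ at the origin. Here $Z_i$ represents the position of a vacancy relative to the TP, and $Y$ the position of the TP.

**Theorem.** *The system (5) has a unique strong solution with finite $Y$, and no two of the $Z_i$ ever vanish simultaneously. Let $\varepsilon=A\rho_0$. As $\rho_0\to0$, with the rates and the width fixed, the process $\varepsilon X_{d\tau/\varepsilon^2}$ converges in law to $Y_\tau$, for the topology of uniform convergence on bounded time intervals.*

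The theorem has several consequences.

- The whole crossover depends on the microscopic details only through $b$ and $c$.
- For $\tau\ll1$ a single vacancy dominates. Its $|Z_i|$ is a reflected Brownian motion, so that to leading order $\overline{Y_\tau}\simeq c\tau$ and $\mathrm{Var}\,Y_\tau\simeq 8c^2\tau^{3/2}/(3\sqrt{2\pi})$. This is eq. (3).
- The coupling $c\sum_{j\neq i}\ell_j$ between the vacancies is random and survives the limit. The independent-vacancy theory replaces it by a constant drift.
- The TP stays at rest until a free path $z_i+B_i$ reaches the origin. Hence $P(Y_\tau=0)=\exp(-\sqrt{8\tau/\pi})$ exactly, whereas vacancies with a constant drift would give an exponential decay.

Related particle systems coupled through local times appear in Refs. [9,10]. Our proof uses the Itô–Tanaka and occupation formulae [11]. It also uses the theorem of Harrison and Shepp [12], by which the equation $Z=z+B-b\ell$ has a unique strong solution for $|b|\le1$. We treat first a finite number of vacancies, in the continuum and then on the lattice, and afterwards remove this restriction.

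### 3.2. Finitely many vacancies in the continuum

Take finitely many distinct non-zero points $z_i$. As long as only one vacancy visits the origin, its motion is given by the Harrison–Shepp solution, and eq. (5) gives the others explicitly. When another vacancy reaches the origin, we restart the construction with that one.

We have $Z_i+Y=z_i+B_i-(b-c)\ell_i\le z_i+B_i$, and $Y$ grows only when some $Z_i$ vanishes. Therefore
$$
Y_\tau\le\max_i\,\sup_{s\le\tau}\,(z_i+B_i(s))^+ . \tag{6}
$$
If the construction stops at a finite time, all the $\ell_i$ and $Z_i$ thus have limits there, and $k\ge2$ of the $Z_i$ tend to zero. Just before that time these $k$ coordinates obey eq. (5) on their own.

To exclude this, it suffices to find a function $f$ on $\mathbb R^k$ which tends to $-\infty$ at the origin and makes $f(Z)$ a local submartingale. Indeed, the martingale part of $f(Z)$ would then tend to $-\infty$, which is impossible for a continuous local martingale.

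*Three or more vacancies.* Set
$$
\Phi=\sum_iZ_i^2-a\Big(\sum_iZ_i\Big)^2,\qquad a=\frac{c}{b+(k-1)c}.
$$
The eigenvalues of this quadratic form are $1$, with multiplicity $k-1$, and $\vartheta=1-ka\in(0,1)$. The coefficient of $d\ell_j$ in $d\Phi$, evaluated at $Z_j=0$, is
$$
-2\big[c-a(b+(k-1)c)\big]\sum_iZ_i=0 .
$$
Since $|\nabla\Phi|^2\le4\Phi$, the drift of $f=\ln\Phi$ is at least $(k-3+\vartheta)/\Phi\geq 0$.

*Two vacancies.* In the spirit of Ref. [13], take $f=\ln|Z|+2c\,\Theta$. Here $\Theta=0$ in the positive quadrant, $\Theta=\pi/2$ in the negative one, and $\Theta$ interpolates linearly in the polar angle in the other two. This function is continuous, and harmonic away from the axes. On the axis $Z_1=0$, the coefficient of $d\ell_1$ in $df$ is
$$
\tfrac12(1-b)\,\partial_1f|_{0^+}-\tfrac12(1+b)\,\partial_1f|_{0^-}-c\,\partial_2f .
$$
The three derivatives are $(0,-2c,1)/|Z_2|$ for $Z_2>0$, and $(-2c,0,-1)/|Z_2|$ for $Z_2<0$. In both cases the coefficient equals $bc/|Z_2|>0$. The other axis is symmetric.

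The finite system therefore has a unique solution for all times, with no simultaneous visits to the origin.

### 3.3. From the lattice to the continuum

We label the vacancies, and exchange the contents of each bond not touching the TP at the hopping rate of that bond. This generates the dynamics of Sec. 2.1.

Let $\mathbf s_i$ be the position of vacancy $i$ relative to the TP, and $\mathbf e$ the longitudinal unit vector. Between jumps of the TP, $\mathbf s_i$ performs a symmetric walk on the channel with the origin removed. We call its generator $\Delta$. When the TP jumps onto vacancy $i$, $\mathbf s_i$ becomes $-\mathbf s_i$ and all other vacancies are shifted by one step.

*Two auxiliary functions.* The function
$$
g(\mathbf s)=-\frac{2d}A\sum_{\mathbf k}\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{\sin q\,\sin(qs_1)\cos(\mathbf k\cdot\mathbf s_\perp)}{E(q,\mathbf k)}
$$
is the bounded potential of the source $\delta_{\mathbf e}-\delta_{-\mathbf e}$ on the full channel. It vanishes on the plane $s_1=0$, and $g(\mathbf e)=-2d\alpha$. Removing the origin multiplies its source by $1+g(\mathbf e)/2d=1-\alpha$. Thus $U=g/(1-\alpha)$ satisfies
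$$
\Delta U=\delta_{\mathbf e}-\delta_{-\mathbf e},\qquad U(\pm\mathbf e)=\mp\frac{2d\alpha}{1-\alpha}. \tag{7}
$$

Next, the function $\delta_{\mathbf e}+\delta_{-\mathbf e}-(2d/A)\Delta|s_1|$ has finite support and zero sum. The punctured channel is connected, so this source has a bounded potential $W_0$ of finite energy, namely a finite superposition of voltages of unit currents. After symmetrisation we may take $W_0(-\mathbf s)=W_0(\mathbf s)$. Then
$$
W=\frac{2d}A|s_1|+W_0,\qquad \Delta W=\delta_{\mathbf e}+\delta_{-\mathbf e}. \tag{8}
$$
The gradients of $U$ and $W_0$ vanish at infinity.

*Tightness.* Consider finitely many vacancies whose rescaled initial positions converge to distinct non-zero points. At time $t=d\tau/\varepsilon^2$, define:

- $Z_i=\varepsilon s_{i,1}$;
- $\Lambda_i^\pm$, equal to $\varepsilon$ times the time spent by $\mathbf s_i$ at $\pm\mathbf e$;
- $Y_i$, equal to $\varepsilon$ times the net displacement of the TP in its exchanges with vacancy $i$.

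We stop all processes at the first time $T$ at which two of the $|Z_i|$ are at most $\delta$.

Let $\chi$ be a smooth even function, equal to one near zero and supported in $[-\frac12,\frac12]$. For $\eta\le\delta$ and small $\varepsilon$, the quantity $\varepsilon W(\mathbf s_i)\chi(Z_i/\eta)$ is $O(\eta)$. It is unchanged by every jump of the TP. For exchanges with $i$ this holds because $W$ is even, and for other exchanges because $|Z_i|>\delta$ at those moments.

By eq. (8), its compensator is $\Lambda_i^++\Lambda_i^-$ plus a term growing at rate $O(1/\eta)$. Over an interval of length $h$ that starts at a stopping time, the mean increment of $\Lambda_i^++\Lambda_i^-$ is therefore $O(\eta+h/\eta)$. Taking $\eta=\min(\sqrt h,\delta)$, Aldous's criterion [14] shows that the $\Lambda_i^\pm$ are tight.

Counting the jumps gives
$$
Z_i=Z_i(0)+B_i+\frac{\Lambda_i^+-\Lambda_i^-}{2d}-2Y_i-\sum_{j\ne i}Y_j,\qquad Y_i=p_+\Lambda_i^+-p_-\Lambda_i^-+o(1). \tag{9}
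$$
The term $o(1)$ is a martingale of variance $O(\varepsilon)$. The martingale $B_i$ is the compensated sum of the longitudinal steps of the walk, and its bracket is $\min(\tau,T)+o(1)$. All these processes are thus tight, with continuous limits. We pass to a subsequence along which they converge jointly with $T$.

*Identification.* In the limit, $Z_i$ is a semimartingale with bracket $\tau$ up to $T$. By the occupation formula it spends zero time at the origin.

The cross-bracket of $B_i$ and $B_j$ comes from exchanges of two adjacent labels. It is non-increasing and Lipschitz, and in the limit it is carried by $\{Z_i=Z_j\}$. The bracket of $Z_i-Z_j$ thus grows at rate at least $2$. This set consequently has zero Lebesgue measure as well, and the cross-bracket vanishes. The $B_i$ are independent Brownian motions up to $T$.

We now apply Dynkin's formula to $\varepsilon U(\mathbf s_i)\chi(Z_i/\delta)$, which tends to zero uniformly. The terms containing derivatives of $\chi$ vanish in the limit, because $\nabla U\to0$ at infinity. So does the martingale, for the same reason and because $Z_i$ spends zero time at the origin. Each forward exchange with the TP changes $U$ by $-2U(\mathbf e)$, and each backward one by $2U(\mathbf e)$. Equation (7) then leaves
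$$
\Lambda_i^+-\Lambda_i^-=2U(\mathbf e)\,Y_i. \tag{10}
$$

We do the same for $\varepsilon W(\mathbf s_i)\chi(Z_i/\delta)$. The part $W_0$ drops out of the martingale and of the cut-off terms just as $U$ did. With $\mathcal F(z)=|z|\chi(z/\delta)$, the limit reads
$$
d\mathcal F(Z_i)=\mathcal F'(Z_i)\,dB_i+\tfrac12\mathcal F''(Z_i)\mathbf 1\{Z_i\neq0\}\,d\tau+\frac A{2d}\,d(\Lambda_i^++\Lambda_i^-).
$$
The finite-variation part of $Z_i$ is carried by $\{Z_i=0\}\cup\{|Z_i|\ge\delta\}$, where the symmetric derivative of $\mathcal F$ vanishes. Comparison with the Itô–Tanaka formula gives
$$
\Lambda_i^++\Lambda_i^-=\frac{2d}A\,\ell_i. \tag{11}
$$

Inserting eqs. (10) and (11) in the second of eqs. (9), we find
$$
Y_i=\frac dA(p_+-p_-)\,\ell_i+(p_++p_-)U(\mathbf e)\,Y_i,
$$
that is, $Y_i=c\ell_i$. The first of eqs. (9) then becomes eq. (5), because $2-U(\mathbf e)/d=2/(1-\alpha)=b/c$.

By Sec. 3.2 the limit is the unique solution of eq. (5), stopped at a time when two vacancies are within $\delta$ of the TP. The first such time diverges as $\delta\to0$. This proves the convergence for finitely many vacancies.

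### 3.4. A finite density of vacancies

Let $Y^R$ be the solution that retains only the points $z_i\in[-R,R]$, and fix a time horizon $\bar\tau$. We bound the mean of $Y^R_{\bar\tau}$ uniformly in $R$.

The function $f(z)=(1-e^{z/\eta})^+$ is non-increasing and takes values in $[0,1]$. The other vacancies push $Z_i$ only to the left, so the Itô–Tanaka formula gives
$$
\frac{1+b}{2\eta}\,d\ell_i\le df(Z_i)+\frac{d\tau}{2\eta^2}-f'(Z_i)\,dB_i .
$$
Take $\eta=\sqrt h$. The conditional mean increment of $\ell_i$, over an interval of length at most $h$ starting at a stopping time, is then at most $3\sqrt h$.

Let $\nu(y)$ be the number of free paths $z_i+B_i$ that visit $[0,y]$ before $\bar\tau$. At most $\nu(Y^R_\tau)$ vacancies have met the TP by time $\tau\le\bar\tau$. The variable $\nu(0)$ is Poissonian, and $\nu(y)-\nu(0)$ is a Poisson process of unit rate. Hence $\Xi=\sup_y[\nu(y)-2y]$ has a finite mean.

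Let $m_n$ be the mean of $Y^R_{nh}$, which is finite by eq. (6). We apply the bound on $\ell_i$ from time $nh$ or from the first contact of vacancy $i$, whichever is later. This yields
$$
m_{n+1}-m_n\le3c\sqrt h\,\big(2m_{n+1}+\overline\Xi\big).
$$
Choosing $h$ to divide $\bar\tau$, with $12c\sqrt h\le1$, we obtain the required uniform bound by induction.

Consequently, with probability tending to one as $R\to\infty$, $Y^R_{\bar\tau}<R/2$ and no free path starting outside $[-R,R]$ enters $[-R/2,R/2]$ before $\bar\tau$. On this event all larger truncations coincide with $Y^R$. This constructs the solution. Any solution with finite $Y$ involves only finitely many contacts before $\bar\tau$, namely those of at most $\nu(Y_{\bar\tau})$ vacancies, so it is the same one.

On the lattice, the rescaled vacancies in $[-R,R]$ converge to the Poisson process, and Sec. 3.3 applies to them. Each remaining label performs a free walk, and affects neither the TP nor the other labels until it touches the TP. By Doob's inequality for the fourth moment, the probability that any such label comes within distance $R/2+1$ of the origin before $\bar\tau$ tends to zero as $R\to\infty$, uniformly in small $\varepsilon$. The full and truncated trajectories of the TP thus agree with high probability, and the theorem follows. ∎

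## 4. Long-time behaviour of the biased tracer particle

### 4.1. Mean velocity, variance and skewness

We turn to the regime $\tau\gg1$. As in Refs. [3–5], we assume that the environment seen from the TP becomes stationary and that the crossover matches the ultimate regime. Let $\kappa_n\tau$ be the asymptotic $n$-th cumulant of $Y_\tau$. That of $X_t$ is then $\kappa_n\varepsilon^{2-n}t/d$.

We consider the power series $\psi(\lambda)=\sum_n\kappa_n\lambda^n/n!$. Define $w$ near $1$, together with $v$ and $\gamma$, by
$$
\lambda=(w-1)(2w-1),\qquad v=\frac c{1+b},\qquad\gamma=(1+b)\frac{w-1}w. \tag{12}
$$
We derive below that, at fixed $b$,
$$
\psi=vw^3(w-1)-\frac{v^2w^4}{4\pi}\int_{-\infty}^\infty d\theta\,\cosh2\theta\;\ln\!\left[1-\frac{8\gamma(x+1)\big(\gamma+2b(x-1)\big)}{x\,|Q|^2}\right]+O(c^3), \tag{13}
$$
where $x=\cosh\theta$, $\zeta=\cosh\theta+i\sinh\theta$ and
$$
Q=\zeta^2+(1+3b-\gamma)\zeta+3\gamma-b .
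$$

To extract the first two cumulants, set
$$
\varrho=1-b+(1+3b)x,\qquad N=\varrho^2+(x^2-1)(2x+1+3b)^2,
$$
$$
P=(3-x)\varrho-(x^2-1)(2x+1+3b).
$$
Then $|Q|^2=N+2\gamma P+O(\gamma^2)$. Expanding the logarithm, the second term of eq. (13) becomes $v^2w^4(4bK\gamma+G\gamma^2+\dots)$, with
$$
K(b)=\frac1\pi\int_{-\infty}^{\infty} d\theta\,\cosh2\theta\,\frac{x^2-1}{xN}, \tag{14}
$$
$$
G(b)=\frac2\pi\int_{-\infty}^{\infty} d\theta\,\cosh2\theta\left[\frac{(x+1)\big(N-4b(x-1)P\big)}{xN^2}+\frac{16b^2(x^2-1)^2}{x^2N^2}\right]. \tag{15}
$$
Since $w^3(w-1)=\lambda+\lambda^2-\lambda^3+\dots$, we obtain $\kappa_1=v(1+4bcK)$ and $\kappa_2=2\kappa_1+2c^2G$, up to terms $O(c^3)$. In the original variables,
$$
\boxed{\;V=\rho_0a''\big[1+4bcK(b)+O(c^2)\big],\qquad \frac{\sigma_x^2}t=\frac{2a''}A\Big[1+c\big(4bK(b)+(1+b)G(b)\big)+O(c^2)\Big].\;} \tag{16}
$$

These expressions call for several remarks.

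- **Both corrections are strictly positive.** For $K$ this is evident. For $G$, use $\varrho\ge2+2b\ge4b$ and $(x-1)(3-x)\le1$, which give $4b(x-1)P\le4b\varrho\le N$. Neither correction contains a further factor of $\rho_0$, so eq. (4) is not exact in the dense limit.

- **Weak forces and wide channels.** At $b=0$ one has $N=2x(x+1)\cosh2\theta$, whence $K(0)=\frac12-\frac1\pi$ and $G(0)=\frac2\pi$. When $b$ and $c$ are both small,
$$
V=\rho_0a'\Big[1-b+b^2+\Big(2-\frac4\pi\Big)bc+\dots\Big],\qquad \frac{\sigma_x^2}t=\frac{2a'}A\Big[1-b+\frac{2c}\pi+\dots\Big].
$$
The variance changes at order $F^2$ and the velocity at order $F^3$. The linear-response mobility is unaffected.

- **Size of the effect.** For the strip with $L=3$ and $p_+=1$, $p_-=0$, one finds $a'=1/\sqrt{21}$, $c\approx0.15$ and $b\approx0.55$. Then $2c/\pi\approx0.09$. Corrections of this size are easily masked by finite-density effects.

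- **The skewness changes sign.** Equation (13) gives $\kappa_3=-6v+O(c^2)$, so the third cumulant of $X_t$ is $-6a''t/(A^2\rho_0)$ at leading order. Independent vacancies with a constant drift give $\psi=v\lambda/(1-\lambda)$ and $\kappa_3=+6v$.

### 4.2. Leading order

The generator of eq. (5), tilted by $e^{\lambda Y}$, is
$$
\tfrac12\sum_i\partial_i^2+\sum_j\delta(z_j)\Big[c\lambda-b\,\partial_j-c\sum_{i\ne j}\partial_i\Big].
$$
Because $\ell_j$ is the symmetric local time, the value at $0$ of a discontinuous function always means the half-sum of its two limits. In the Doi–Peliti representation [15], this generator corresponds to the normal-ordered Hamiltonian
$$
H=\int dz\,\bar\phi\Big[\tfrac12\phi''+b\phi(0)\delta'\Big]+JM,\qquad J=c\,\bar\phi(0)\phi(0),\qquad M=\lambda-\int dz\,\bar\phi'\phi . \tag{17}
$$
The boundary conditions are $\phi=1$ at the initial time and $\bar\phi=1$ at the final time.

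Measure lengths in units of $1/c$ and times in units of $1/c^2$. The action then becomes $1/c$ times a functional independent of $c$. Thus $c$ counts loops: the saddle point contributes to $\psi$ at order $c$, the Gaussian fluctuations at order $c^2$, and so on. We use the saddle point connected to the typical trajectory at $\lambda=0$, which is the one that determines the cumulants.

Let $u$ and $\mu$ be the values of $J$ and $M$ at the saddle point, so that $u$ is the speed of the TP. The field equations are $\partial_\tau\phi=\mathcal A\phi$ and $-\partial_\tau\bar\phi=\mathcal A^\dagger\bar\phi$, with
$$
\mathcal Af=\tfrac12f''+uf'+f(0)\,(b\,\delta'+c\mu\,\delta). \tag{18}
$$
The $\delta'$ term imposes $f(0^\mp)=(1\pm b)f(0)$.

Near the TP the fields are stationary. A vacancy far behind never returns, so $\bar\phi\to1$ there. The medium far ahead is unperturbed, so $\phi\to1$ there. The bounded solutions are
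$$
\begin{aligned}
z<0:&\quad \phi=w, &&\bar\phi=1+(w-1)e^{2uz},\\
z>0:&\quad \phi=1+[(1-b)\phi(0)-1]e^{-2uz}, &&\bar\phi=w.
\end{aligned} \tag{19}
$$
Here $\phi(0)=w/(1+b)$. For both fields, the condition at $z=0$ reads $c\mu/u=(1+b)(w-1)/w$, which is the quantity $\gamma$ of eq. (12).

The definition of $J$ now gives $u=vw^2$, and hence $\mu=w(w-1)$.

The integral in $M$ has two contributions. The neighbourhood of the TP gives $w(w-1)$. Far ahead, around the final position of the TP, $\bar\phi$ returns from $w$ to $1$ while $\phi=1$, which gives $1-w$. Therefore $\lambda=\mu+(w-1)^2$, which is the first relation in eq. (12).

Integrating $d\psi/d\lambda=u$ with $d\lambda=(4w-3)\,dw$ produces the first term of eq. (13). Freezing instead $u=v$ and $\mu=\lambda$ gives $w=1/(1-\lambda)$ and $\psi=v(w-1)$, the independent-vacancy result quoted above.

### 4.3. Gaussian fluctuations

We obtain the next order from a fluctuation determinant, as has been done for currents in diffusive systems [16]. The quadratic part of $H$ is $\int\delta\bar\phi\,\mathcal A\,\delta\phi+\delta J\,\delta M$, where
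$$
\delta J=j(\delta\phi)+\int\delta\bar\phi\,\sigma_J,\qquad \delta M=m(\delta\phi)+\int\delta\bar\phi\,\sigma_M,
$$
$$
j(f)=cwf(0),\qquad m(f)=-\int\bar\phi'f,\qquad\sigma_J=c\phi(0)\,\delta,\qquad\sigma_M=\phi'.
$$
The distant fronts of $\phi$ and $\bar\phi$ enter only through propagation against the drift over distances proportional to $\tau$. They do not contribute to $\psi$, and we may use eq. (19). Both sources are then supported on $z\ge0$, and both functionals on $z\le0$.

Let us solve $(s-\mathcal A)f=\sigma$ for such a source. With $\zeta=\sqrt{1+2s/u^2}$, the free Green function is $e^{-uz-u\zeta|z|}/(u\zeta)$. It gives $f(z)=f(0^-)e^{u(\zeta-1)z}$ for $z<0$, with
$$
u\zeta f(0^-)=\hat\sigma+uf(0)\,[b(\zeta-1)+\gamma],\qquad\hat\sigma=\int dz\,e^{-u(\zeta-1)z}\sigma(z).
$$
Since $f(0^-)=(1+b)f(0)$, we find
$$
f(0)=\frac{\hat\sigma}{u(\zeta+b-\gamma)}. \tag{20}
$$
It follows that $j(f)=a_Jf(0)$ and $m(f)=a_Mf(0)$. The coefficients and the transformed sources are
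$$
a_J=cw,\qquad a_M=-\frac{2w\gamma}{\zeta+1},\qquad\hat\sigma_J=\frac uw,\qquad\hat\sigma_M=-\frac{2u}{cw}\,\frac{b(\zeta-1)+\gamma}{\zeta+1}. \tag{21}
$$
The $2\times2$ matrix of propagators between sources and functionals thus has rank one.

The terms of $\delta J\,\delta M$ with one $\delta\bar\phi$ and one $\delta\phi$ change $\mathcal A$ into $\tilde{\mathcal A}=\mathcal A+\sigma_Jm+\sigma_Mj$. Summing the geometric series replaces the denominator in eq. (20) by
$$
D=u(\zeta+b-\gamma)-a_J\hat\sigma_M-a_M\hat\sigma_J=\frac{uQ}{\zeta+1}. \tag{22}
$$
At $\gamma=0$ the roots of $Q$ are real and smaller than $1$, so $\tilde{\mathcal A}$ has no growing mode.

The two remaining terms create and annihilate pairs. The connected diagrams are rings in which $n$ creations alternate with $n$ annihilations, with symmetry factor $1/2n$. Because the rank is one, such a ring at frequency $\omega$ equals $\mathcal T^n$, where
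$$
\mathcal T=\frac{2\,\mathrm{Re}(a_Ja_M^*)\cdot2\,\mathrm{Re}(\hat\sigma_J\hat\sigma_M^*)}{|D|^2}\quad\text{at } s=i\omega .
$$
The rings sum to $-\frac12\int\frac{d\omega}{2\pi}\ln(1-\mathcal T)$.

Put $\omega=\frac12u^2\sinh2\theta$, so that $\zeta=\cosh\theta+i\sinh\theta$. Then $|\zeta+1|^2=2x(x+1)$ and $\mathrm{Re}\,(\zeta+1)^{-1}=1/2x$. Equation (21) gives
$$
2\,\mathrm{Re}(a_Ja_M^*)=-\frac{2cw^2\gamma}x,\qquad2\,\mathrm{Re}(\hat\sigma_J\hat\sigma_M^*)=-\frac{2u^2}{cw^2}\,\frac{\gamma+2b(x-1)}x. \tag{23}
$$
Inserting these together with eq. (22), we arrive at the second term of eq. (13). The integral converges without any cut-off.

As a check, at $\omega=0$ one has $1-\mathcal T=(4w-3)/(2w-1)^2$. This vanishes precisely where $d\lambda/dw=0$, that is, where the saddle point degenerates.

### 4.4. Pair correlations of the vacancies

The correction to the velocity can also be derived without the path integral, in a way that shows which correlation is responsible for it.

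Let $n(z)$ be the stationary density of vacancies in the frame of the TP. Let $C$ and $C_3$ be their connected two- and three-point functions. Then $\kappa_1=cn(0)$, and the constancy of the flux of vacancies reads
$$
\tfrac12n'+\kappa_1(n-1)=-b\,n(0)\,\delta-c\,C(z,0).
$$
Multiplying by $e^{2\kappa_1z}$ and integrating over $z<0$, we obtain the exact relation
$$
\kappa_1=v\Big[1-2c\int_{-\infty}^0dz\,e^{2\kappa_1z}\,C(z,0)\Big]. \tag{24}
$$
The terminal velocity in eq. (4) is what remains if one sets $C=0$.

The next equation of the hierarchy is
$$
(\tilde{\mathcal A}_1+\tilde{\mathcal A}_2)C+\sigma_J\otimes\sigma_M+\sigma_M\otimes\sigma_J=-c\big[\delta(z_2)\partial_1C+\delta(z_1)\partial_2C+(\partial_1+\partial_2)C_3(z_1,z_2,0)\big],
$$
where $\tilde{\mathcal A}$ and the sources are taken at $\lambda=0$, with $\phi=n$. On the length scale $1/c$ one has $C=O(c)$ and $C_3=O(c^2)$. The right-hand side is therefore smaller than the left by a factor $c$. To leading order,
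$$
C=\int_0^\infty d\tau\,\big(e^{\tau\tilde{\mathcal A}}\sigma_J\otimes e^{\tau\tilde{\mathcal A}}\sigma_M+e^{\tau\tilde{\mathcal A}}\sigma_M\otimes e^{\tau\tilde{\mathcal A}}\sigma_J\big).
$$

By eqs. (20) and (22), the solution of $(s-\tilde{\mathcal A})f=\sigma$ satisfies
$$
f(0)=\frac{(\zeta+1)\hat\sigma}{uQ},\qquad\int_{-\infty}^0e^{2uz}f\,dz=\frac{(1+b)\hat\sigma}{u^2Q}.
$$
Parseval's identity and eq. (23), with $u=v$ and $\gamma=0$, now give
$$
\int_{-\infty}^0dz\,e^{2uz}C(z,0)=\frac{1+b}{u^3}\int\frac{d\omega}{2\pi}\,\frac{x+1}{N}\,2\,\mathrm{Re}(\hat\sigma_J\hat\sigma_M^*)=-2bK(b).
$$
Equation (24) then reproduces the velocity in eq. (16).

For $b=0$ the uniform Poisson state solves the entire hierarchy, so all corrections to $\kappa_1$ vanish in that case. This agrees with the factor $b$ in eq. (16).

## 5. Summary and outlook

We have proved that a biased TP in a dense narrow channel converges, on the scales $X\sim1/\rho_0$ and $t\sim1/\rho_0^2$, to the local-time process (5), for any force and any width $L\geq2$. The vacancies in this process remain coupled through the fluctuations of the TP.

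Expanding in the strength of this coupling, we obtained all long-time cumulants to next-to-leading order. The known terminal velocity and giant diffusion coefficient are the leading terms of this expansion, and both receive explicit positive corrections that persist as $\rho_0\to0$. The leading third cumulant has the sign opposite to that produced by independent vacancies.

Some questions remain open.

- We have not bounded the remainder in eq. (13) rigorously. Nor have we proved that the long-time cumulants of the limit process coincide with those obtained by taking $t\to\infty$ first on the lattice.
- We do not know whether $\kappa_1$ has a closed form at finite $c$.
- We have not tested the predictions numerically. The sign of the third cumulant should be the most sensitive test.
- The method of Sec. 3 may extend to several biased TPs, and so give access to the self-clogging discussed in Ref. [1].
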